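\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ot}{\otimes}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\SL}{\mathsf L}
\newcommand{\SH}{\mathsf H}
\newcommand{\SV}{\mathsf V}
\newcommand{\SY}{\mathsf Y}
\newcommand{\sh}{\mathsf h}
\newcommand{\sg}{\mathsf g}
\newcommand{\mm}{\mathrm m}
\newcommand{\BR}{\mathbb R}
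\newcommand{\BZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}
\title{Sharp bounds for the Liouville vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vertex operators of quantum Liouville theory in real time. For every central charge $c>1$, the smeared exponential fields of weight $(\De,\De)$ are bounded operators precisely if $\De\le\frac12$, and we find the best constant at $\De=\frac12$. For $\De\ge2$ they are bounded by $(\SL_0\bar\SL_0)^{\De-1}$ and by no smaller power. The chiral vertex operators have the exact order $\De-1$ in $\SL_0$ for $\De\ge2$, and for all $\De\ge1$ if $c>25$. We take the known fusion formula for four point blocks as input. It allows us to write every chiral vertex operator as a bilinear in operators with canonical anticommutation relations.
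\end{abstract}

\section{Introduction}

All matrix elements of the exponential fields of quantum Liouville theory follow by conformal symmetry from the three point function of \cite{DO,ZZ}. Teschner \cite{TL,T} constructed fields with these matrix elements out of chiral vertex operators. He calculated their braiding and fusion, confirming \cite{PT1,PT2}, and deduced locality. As he points out, his treatment of the vertex operators is somewhat formal. They are operators in Euclidean time, where a damping factor $e^{-\ep\SL_0}$ is available.

For $c>25$ much of this picture has since been proved by probabilistic methods. This includes the three point function \cite{KRV}, the bootstrap \cite{GKRV1,GKRV2}, and recently the unitary action of the Moore--Seiberg groupoid on conformal blocks \cite{BGKRX}. These results are Euclidean too. The operators they provide are attached to surfaces, and contain the same damping.

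In real time the damping is absent. One must smear the fields with test functions and ask which power of the energy controls them. Such energy bounds are known for free field vertex operators \cite{R,CS} and for many current algebras \cite{W,To,G}. For a local primary field of weight $\De>1$ the best possible order is $\De-1$, and Carpi, Tanimoto and Weiner have shown how useful it is to reach this order \cite{CTW}. We know of no earlier determination of the order for the Liouville vertex operators, where $\De$ is arbitrary and the spectrum is continuous.

The aim of this paper is to find it. The exponential fields with $\De\le\frac12$ turn out to be \emph{bounded} operators on the whole Hilbert space, although they are real exponentials of a Bose field. No field with $\De>\frac12$ has this property. For $\De\ge2$ we obtain the optimal order, both for the exponential fields and for the chiral vertex operators. All this holds for every $c>1$. If $c>25$, the optimal order of the chiral vertex operators is obtained for all $\De\ge1$. This includes the entire family $\al\in\frac Q2+i\BR$ for which the exchange relations are derived in \cite{T}. The precise statements are Theorems \ref{thm1} and \ref{thm2}.

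Bounding vertex operators by comparison with fermions is an old idea \cite{W,R}. Rehren \cite{R} used it to obtain bounded Bose fields from free chiral vertex operators of weight at most $\frac12$. Liouville theory contains no free fermion, but we will see that its chiral vertex operators of weight $\frac12$ satisfy anticommutation relations once the intermediate momentum is integrated over. All other chiral vertex operators are bilinears in these.

One result will be taken from the literature without proof, apart from standard facts on the Virasoro algebra and on special functions. This is the fusion formula for four point blocks of primary states, stated in Subsection \ref{fusion}. Its derivations \cite{PT1,T,E} are those of theoretical physics, and reach $c\le25$ and real $\al$ by analytic continuation; see \cite{BGKRX} for the mathematical state of the subject. Everything else is proved below. A reader who asks for full rigour should regard the fusion formula as the hypothesis of our theorems.

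\section{Definition and main properties of chiral vertex operators}

\subsection{Notation}

Let $c=1+6Q^2$ with $Q=b+b^{-1}>0$. We take $0<b\le1$ if $c\ge25$, and $|b|=1$ otherwise. For $p>0$ let $\CF_p$ be the unitary highest weight representation with weight $E_p=p^2+\frac14Q^2$ and normalized highest weight vector $v_p$. Eigenvectors of $\SL_0$ are called homogeneous, and the eigenvalue is their energy. Fields are labelled by
\[
\al\in\BA\equiv\big(0,\tfrac Q2\big]\cup\big(\tfrac Q2+i\BR^+\big),\qquad \De\equiv\De_\al=\al(Q-\al),
\]
so that $\De$ takes every positive value once.

Test functions are smooth and compactly supported, $\|f\|$ is the $L^2$-norm, and
\[
\hat f(\om)=\int d\si\,e^{i\om\si}f(\si),\qquad e_k(\si)=e^{ik\si},\qquad \bra k\ket=1+|k|.
\]
The symbol $\lesssim$ denotes an inequality up to a constant factor. Constants do not depend on vectors or mode numbers, and they depend on momenta only where these are said to be fixed. The exponent in $\bra k\ket^N$ may change from line to line. Signs $\pm$ in the argument of $\Ga_b$, $S_b$ or $\Upsilon_b$ indicate a product over all choices. These functions are described in the Appendix.

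\subsection{Chiral vertex operators}

There is a unique sesquilinear form $\sh^\al_{p_2p_1}$ on the finite energy vectors of $\CF_{p_2}\times\CF_{p_1}$ such that $\sh(w)=e^{w\SL_0}\sh^\al_{p_2p_1}e^{-w\SL_0}$ satisfies
\begin{equation}\label{cov}
[\SL_n,\sh(w)]=e^{nw}(\partial_w+n\De)\sh(w),\qquad \bra v_{p_2},\sh(0)v_{p_1}\ket=1 .
\end{equation}
The chiral vertex operators of \cite{T} are scalar multiples of these. Uniqueness gives $(\sh^\al_{p_2p_1})^\dagger=\sh^\al_{p_1p_2}$. For a test function $f$ we write $\sh(f)=\int d\si f(\si)\sh(i\si)$.

A chiral vertex operator changes the energy by amounts in $E_{p_2}-E_{p_1}+\BZ$. For $n\in\BZ$ let $\om_n$ be the amount that lies in $[n,n+1)$, and let $\sh[n]$ be the corresponding mode. Thus
\[
\sh(f)=\sum_n\hat f(\om_n)\,\sh[n].
\]
A mode maps different levels to orthogonal subspaces. Bounds on sums or integrals of squared norms of modes therefore need only be checked on homogeneous vectors, which we will use repeatedly.

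It will be convenient to use the measure $d\mm(p)=\mm(p)dp$ and a second normalization,
\begin{equation}
\mm(p)=4\sinh(2\pi bp)\sinh(2\pi b^{-1}p),\qquad \sg^\al_{p_2p_1}=C_\al(p_2,p_1)^{\frac12}\,\sh^\al_{p_2p_1}.
\end{equation}
Here $C_\al$ is the positive symmetric function
\begin{equation}\label{Cdef}
C_\al(p,q)=\frac{\Ga_b(2Q)}{\Ga_b(Q)^3}\,
\frac{\Ga_b(\al\pm ip\pm iq)\,\Ga_b(Q-\al\pm ip\pm iq)}
{\Ga_b(2\al)\Ga_b(2Q-2\al)\,\Ga_b(Q\pm2ip)\,\Ga_b(Q\pm2iq)} .
\end{equation}

\subsection{Energy bounds}

Our results on the chiral vertex operators are collected in the following theorem. Let
\begin{equation}\label{kappa}
\ka=\max\big(\De-1,\tfrac12\De\big),
\end{equation}
so that $\ka=\De-1$ for $\De\ge2$.

\begin{thm}\label{thm1}
Let $c>1$, and fix $\al\in\BA$ and $p_1,p_2>0$.
\begin{itemize}
\item[(i)] {\sc General bound.} There is an $N$ such that $\|\sh^\al_{p_2p_1}[n]\,\xi\|\lesssim\bra n\ket^N\|\SL_0^{\ka}\xi\|$.
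\item[(ii)] {\sc Uniform bound.} If $c>25$ and $\De\ge1$, then $\|\sh^\al_{p_2p_1}[n]\,\xi\|\lesssim\|(\SL_0+|n|)^{\De-1}\xi\|$.
\item[(iii)] {\sc Optimality.} If $\De>1$, the mode that preserves the level is not bounded by a multiple of $\SL_0^t$ for any $t<\De-1$.
\end{itemize}
\end{thm}

Part (i) will be proved in Section \ref{sumrules}, the other two parts in Section \ref{optimal}.

\section{Fusion}

\subsection{The fusion formula}\label{fusion}

Choose an auxiliary label $a\in\BA$ and set $\tau=w_2-w_1$. The s-channel blocks that we need are
\[
\CS_p(w_2,w_1)=\bra v_{p_2},\sh^a_{p_2p}(w_2)\,\sh^a_{pp_1}(w_1)\,v_{p_1}\ket .
\]
Let $\CT_\al(w_2,w_1)$ be the t-channel block in which the two fields fuse into the representation of weight $\De$. It is normalized by $\CT_\al\sim\tau^{\De-2\De_a}\bra v_{p_2},\sh^\al_{p_2p_1}(w_1)v_{p_1}\ket$ for $\tau\to0$. If $p_1=p_2$ we also admit the vacuum block $\CT_0$, for which $\De=0$ and $\sh^0=\mathrm{id}$. Up to elementary prefactors, $\CS_p$ and $\CT_\al$ are power series in $z=e^{-\tau}$ and in $1-z$.

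\medskip\noindent{\sc Fusion formula} \cite{PT1,T}. \emph{These series converge in the unit disc, and for $0<z<1$}
\begin{equation}\label{fus}
\CT_\al=\int_0^\infty dp\;K^\al(p|p_2,p_1)\,\CS_p .
\end{equation}
\emph{For the vacuum block and $p_1=p_2=q$ the kernel is}
\begin{equation}\label{K0}
K^0(p|q)=\mm(p)\,C_a(p,q).
\end{equation}
\emph{For $\al\in\BA$ it is}
\begin{equation}\label{K}
K^\al(p|p_2,p_1)=A\;
\frac{\Ga_b(a-ip_2\pm ip)\,\Ga_b(Q-a-ip_2\pm ip)\,\Ga_b(Q-a\pm ip_1\pm ip)}
{\Ga_b(\pm2ip)\,\Ga_b(\al-ip_2\pm ip_1)\,\Ga_b(Q-\al-ip_2\pm ip_1)}\;I,
\end{equation}
\emph{where, for any $x$ with $0<x<\min(\Re a,\Re\al)$,}
\begin{equation}\label{I}
\begin{aligned}
I=\int_{x+i\BR}\frac{ds}{i}\;&S_b(s)\,S_b(s+Q-2a)\,S_b(\al-s)\,S_b(Q-\al-s)\\
&\times S_b(s-ip_2\pm ip_1)\,S_b(a+ip_2\pm ip-s),\\[1ex]
A=\;&\frac{\Ga_b(2\al)\Ga_b(2Q-2\al)}{\Ga_b(\al)\Ga_b(Q-\al)\Ga_b(Q+\al-2a)\Ga_b(2Q-\al-2a)} .
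\end{aligned}
\end{equation}

We use the normalization of \cite[Section 2]{CGMP}. The vacuum kernel is the limit $\al\to0$ of \rf{K}, see \cite{CGMP,CMMT}. There are no discrete terms in \rf{fus}, since $p_1$ and $p_2$ are real.

\subsection{A uniform estimate}

In the normalization $\sg$ the kernel is replaced by the function $R^\al$ defined through
\begin{equation}\label{Rdef}
K^\al(p|p_2,p_1)=\mm(p)\bigg(\frac{C_a(p,p_2)\,C_a(p,p_1)}{C_\al(p_2,p_1)}\bigg)^{\frac12}R^\al(p|p_2,p_1).
\end{equation}
Complex conjugation preserves the sets $\{a,Q-a\}$ and $\{\al,Q-\al\}$. Together with the identity $\mm(p)=\Ga_b(Q\pm2ip)/\Ga_b(\pm2ip)$ this gives
\begin{equation}\label{Rabs}
|R^\al(p|p_2,p_1)|=\mathrm{const}\cdot|S_b(a\pm ip_1\pm ip)|^{-\frac12}\,|I|,
\end{equation}
with a constant that does not depend on the three momenta.

\begin{lem}\label{lemR}
There is a $\de\in(0,Q)$ such that for all $p,p_1,p_2>0$
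\begin{equation}\label{Rbound}
|R^\al(p|p_2,p_1)|\lesssim e^{-\pi Qp_1}\,e^{\pi(Q-\de)(p_1-p)_+},\qquad t_+\equiv\max(t,0).
\end{equation}
\end{lem}

\begin{proof}
Set $\beta=\frac Q2-\Re a\ge0$ and $s=x+iy$, and apply \rf{Sasym}. The first factor in \rf{Rabs} is $\lesssim e^{2\pi\beta\max(p,p_1)}$. The first line of the integrand in \rf{I} is $\lesssim e^{-2\pi|y|\Re a}$, which is integrable. Since $|r+p|+|r-p|\ge2p$ for real $r$, the second line is $\lesssim e^{-\pi(Q-2x)p_1}e^{-2\pi(\beta+x)p}$. Hence
\[
|R^\al|\lesssim\exp\pi\big(-Qp_1+2\beta(p_1-p)_++2x(p_1-p)\big).
\]
This implies \rf{Rbound} with $\de=2(\Re a-x)$.
\end{proof}

In particular, for fixed $p_1$ and $p_2$,
\begin{equation}\label{dom0}
|K^\al(p|p_2,p_1)|\lesssim\big(K^0(p|p_2)\,K^0(p|p_1)\big)^{\frac12}.
\end{equation}

\subsection{Descendants}

For $p_1=p_2$ the series $\CS_p$ has non-negative coefficients. By \rf{dom0} and the Cauchy--Schwarz inequality, the integrals \rf{fus} therefore converge absolutely and locally uniformly for $\Re\tau>0$. They may be differentiated under the integral sign.

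Now replace $v_{p_2}$ and $v_{p_1}$ by homogeneous vectors $\eta$ and $\xi$. By the Ward identities, this amounts to applying one and the same differential operator to all blocks. It is a polynomial in the operators $\ell_n=\sum_{i=1,2}e^{nw_i}(\partial_{w_i}+n\De_a)$. We obtain
\begin{equation}\label{fusdesc}
\int_0^\infty dp\;K^\al(p|p_2,p_1)\,\bra\eta,\sh^a_{p_2p}(w_2)\sh^a_{pp_1}(w_1)\xi\ket=\tau^{\De-2\De_a}\,\ga(w_2,w_1).
\end{equation}
The function $\ga$ is holomorphic near $\tau\in[-i,i]$, because $|1-e^{-\tau}|<1$ there. It satisfies
\begin{equation}\label{gaprop}
\ga(w_2,w_1)=\ga(w_1,w_2),\qquad \ga(w,w)=\bra\eta,\sh^\al_{p_2p_1}(w)\xi\ket .
\end{equation}
For highest weight vectors, the first equation is the usual symmetry of a block under exchange of the two fused fields, which here have equal weights. To pass to descendants, note that $\ell_n$ acts on $\ga$ as
\[
\ga\;\mapsto\;\ell_n\ga+(\De-2\De_a)\frac{e^{nw_2}-e^{nw_1}}{w_2-w_1}\,\ga .
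\]
This preserves the symmetry, and reduces on the diagonal to the operator in \rf{cov}.

In the vacuum channel we need one more term. The first descendant in the operator product expansion is $\frac{2\De_a}{c}\tau^2$ times the stress tensor $\sum_n\SL_ne^{-nw}-\frac c{24}$ of the cylinder. If $\eta=\xi$ is a unit vector of energy $E$, then $\ga$ depends on $\tau$ only and
\begin{equation}\label{gavac}
\ga=1+2\De_a\Big(\frac Ec-\frac1{24}\Big)\tau^2+O(\tau^4).
\end{equation}

\section{Sum rules}\label{sumrules}

\subsection{The main identity}

The right hand side of \rf{fusdesc} has a branch point at $\tau=0$. We will turn it into a pole of odd order, and do so without destroying positivity. For this we multiply by
\begin{equation}\label{nu}
\tau^{-\la}=\int_0^\infty d\nu_\la(k)\,e^{-k\tau},\qquad d\nu_\la(k)=\frac{k^{\la-1}}{\Ga(\la)}\,dk,
\end{equation}
where $\nu_0$ is the unit mass at $k=0$. For finite energy vectors $\eta$ and $\xi$ define
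\begin{align*}
B(f_2,f_1)&=\int_0^\infty dp\;K^\al(p|p_2,p_1)\,\big\bra\sh^a_{pp_2}(f_2)\eta,\,\sh^a_{pp_1}(f_1)\xi\big\ket,\\
\Sigma_\la&=\int_0^\infty d\nu_\la(k)\,\big(B(e_kf_2,e_kf_1)+B(e_k\bar f_1,e_k\bar f_2)\big).
\end{align*}

\begin{prop}\label{main}
Let $f_1$ and $f_2$ be supported in a common interval of length one.
\begin{itemize}
\item[(a)] If $\al\in\BA\cup\{0\}$ and $\la=1+\De-2\De_a\ge0$, then
\begin{equation}\label{sum1}
\Sigma_\la=2\pi\,\bra\eta,\sh^\al_{p_2p_1}(\bar f_2f_1)\,\xi\ket .
\end{equation}
\item[(b)] Let $\al=0$, $\la=3-2\De_a\ge0$ and $f_1=f_2=f$. If $\eta=\xi$ is a unit vector of energy $E$, then
\begin{equation}\label{sum3}
\Sigma_\la=\pi\|f'\|^2+4\pi\De_a\Big(\frac Ec-\frac1{24}\Big)\|f\|^2 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\eta$ and $\xi$ are homogeneous, with energies $E_2$ and $E_1$. Sorting the intermediate states by their energy writes the left hand side of \rf{fusdesc} as
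\[
\int d\rho(E')\,e^{w_2(E_2-E')+w_1(E'-E_1)},
\]
where $\rho$ is a measure on $\BR^+$. In the vacuum channel with $\eta=\xi$, the measure is positive and its Laplace transform is $O(\tau^{-2\De_a})$ for $\tau\to0$. It therefore grows at most polynomially. By \rf{dom0} the same holds for $|\rho|$ in general.

Multiply \rf{fusdesc} by \rf{nu}, put $w_1=i\si_1$ and $w_2=i\si_2+\ep$, and integrate against $\bar f_2(\si_2)f_1(\si_1)$. The left hand side becomes
\[
\int d\nu_\la(k)\int d\rho(E')\;e^{-\ep(E'-E_2+k)}\;\overline{\hat f_2(E'-E_2+k)}\;\hat f_1(E'-E_1+k).
\]
Since $E',k\ge0$, dominated convergence applies for $\ep\to0$. With $j=1$ in case (a) and $j=3$ in case (b), we find
\[
\int d\nu_\la(k)\,B(e_kf_2,e_kf_1)=\int d\si_2d\si_1\;\frac{\bar f_2(\si_2)f_1(\si_1)\,\ga(i\si_2,i\si_1)}{(i\si+0)^j},\qquad \si=\si_2-\si_1 .
\]
In the second term of $\Sigma_\la$ we exchange $\si_1$ and $\si_2$. As $\ga$ is symmetric, the result is the same integral with $(-i\si+0)^{-j}$. Now
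\[
(i\si+0)^{-1}+(-i\si+0)^{-1}=2\pi\de(\si),\qquad (i\si+0)^{-3}+(-i\si+0)^{-3}=-\pi\de''(\si).
\]
The claims follow from \rf{gaprop} and \rf{gavac}.
\end{proof}

\subsection{The vacuum channel}\label{vacuum}

Let us collect the operators $\sg^a_{pq}$ for all $p$ into a single map
\[
\SY:\;\CF_q\to\CK\equiv\int^\oplus_{\BR^+}d\mm(p)\,\CF_p,\qquad(\SY\xi)(p)=\sg^a_{pq}\,\xi .
\]
Its smeared version $\SY(f)$ and its modes $\SY[n]$ are defined componentwise. By \rf{K0}, we have $B(f_2,f_1)=\bra\SY(f_2)\eta,\SY(f_1)\xi\ket$ in the vacuum channel.

Fix an even test function $\chi\ge0$ with support in $(-\frac12,\frac12)$ and integral one. For $|t|\le2$ we then have $\hat\chi(t)\ge\frac12$ and $\widehat{\chi^2}(t)\ge\frac12\|\chi\|^2$. We abbreviate
\[
\SY_k\equiv\SY(e_k\chi)=\sum_n\hat\chi(\om_n+k)\,\SY[n].
\]
For homogeneous $\xi$ the vectors $\SY[n]\xi$ are mutually orthogonal. It follows that
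\begin{equation}\label{extract}
\|\SY[n]\xi\|\le2\,\|\SY_{k-n}\xi\|\qquad\text{for }0\le k\le1 .
\end{equation}
Take $f_1=f_2=e_{-n}\chi$ in Proposition \ref{main}. Both terms of $\Sigma_\la$ are then non-negative. Keeping only the range $0\le k\le1$ of the first one gives, uniformly in $q$,
\begin{align}
\|\SY[n]\xi\|&\lesssim\|\xi\| &&\text{if }\De_a\le\tfrac12,\label{Y0}\\
\|\SY[n]\xi\|&\lesssim\bra n\ket\,\|\SL_0^{1/2}\xi\| &&\text{if }\De_a\le\tfrac32.\label{Y1}
\end{align}
In the first case $\SY(f)$ is bounded, since $\hat f$ decays rapidly.

\subsection{Auxiliary fields}

For the rest of this section we choose $a$ such that $\De_a=\frac12$. Then $\la=0$ in the vacuum case of \rf{sum1}, which becomes the anticommutation relation
\begin{equation}\label{CAR}
\SY(f_2)^\dagger\,\SY(f_1)+\SY(\bar f_1)^\dagger\,\SY(\bar f_2)=2\pi\int d\si\,\bar f_2f_1 .
\end{equation}
As for a free fermion, \rf{CAR} limits the occupation of each mode, while \rf{sum3} limits the total energy carried by the occupied modes. The next lemma combines these two facts.

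\begin{lem}\label{lemY}
Let $r>-1$, $t\ge0$ and $e(r)=\max\big(r,\frac{1+r}2\big)$. Uniformly in $q>0$ and $u\in\BR$,
\begin{equation}\label{Ysob}
\int_0^\infty dk\;k^r\,\|\SL_0^t\,\SY_{k+u}\xi\|^2\lesssim\bra u\ket^N\,\big\|\SL_0^{t+e(r)/2}\xi\big\|^2 .
\end{equation}
\end{lem}

\begin{proof}
First let $\xi$ be a unit vector of energy $E$, and put $y_n=\|\SY[n]\xi\|$. Equation \rf{sum3} with $f=\chi$ gives $\int_0^\infty dk\,k\,\|\SY_k\xi\|^2\lesssim E$. By \rf{extract} and \rf{Y0},
\[
\sum_{n<0}|n|\,y_n^2\lesssim E,\qquad y_n\lesssim1,\qquad y_n=0\ \text{ for }n<-E-1 .
\]
Hence $\sum_{n<0}|n|^ry_n^2\lesssim E^{e(r)}$. For $r\ge1$ this is immediate, and for $r<1$ one splits the sum at $|n|=\sqrt E$. The modes with $n<0$ lower the energy, and the others raise it by at most $n+1$. For homogeneous $\xi$, and therefore for all $\xi$, we conclude that
\begin{equation}\label{modesum}
\sum_{n<0}|n|^r\,\|\SL_0^t\SY[n]\xi\|^2+\sum_{n\ge0}\bra n\ket^{-2t-2}\,\|\SL_0^t\SY[n]\xi\|^2\lesssim\big\|\SL_0^{t+e(r)/2}\xi\big\|^2 .
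\end{equation}
The decay of $\hat\chi$ and the Cauchy--Schwarz inequality give, for every $N$,
\[
\|\SL_0^t\SY_{k+u}\xi\|^2\lesssim\bra u\ket^N\sum_n\bra n+k\ket^{-N}\,\|\SL_0^t\SY[n]\xi\|^2 .
\]
For large $N$, the integral $\int_0^\infty dk\,k^r\bra n+k\ket^{-N}$ is $\lesssim|n|^r$ if $n<0$, and $\lesssim\bra n\ket^{-2t-2}$ if $n\ge0$. So \rf{Ysob} follows from \rf{modesum}.
\end{proof}

\subsection{Vertex operators as bilinears}

Take $f_2=e_u\chi$ and $f_1=e_{-u}\chi$ in \rf{sum1}. The two terms of $\Sigma_\la$ are then equal, and $\la=\De$. In the sense of forms we obtain
\begin{equation}\label{bil}
\boxed{\;\pi\,\sg^\al_{p_2p_1}(e_{-2u}\chi^2)=\int d\nu_\De(k)\int d\mm(p)\;R^\al(p|p_2,p_1)\;\sg^a_{p_2p}(e_{-k-u}\chi)\,\sg^a_{pp_1}(e_{k-u}\chi).\;}
\end{equation}

Fix $p_1$ and $p_2$, so that $R^\al$ is bounded by Lemma \ref{lemR}. Let $\eta$ and $\xi$ be homogeneous unit vectors with $E_2-E_1=\om_n$, and set $2u=n$. Since $e(\De-1)=\ka$, Lemma \ref{lemY} gives
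\[
|\bra\eta,\sh^\al_{p_2p_1}\xi\ket|\lesssim\int d\nu_\De(k)\,\|\SY_{k+u}\eta\|\,\|\SY_{k-u}\xi\|\lesssim\bra n\ket^N(E_1E_2)^{\ka/2}.
\]
As $E_2\lesssim\bra n\ket E_1$, this proves part (i) of Theorem \ref{thm1}.

\subsection{Integrating over the momentum}

For the exponential fields we need a bound that is integrated over $p_2$ and uniform in $p_1$. The difficulty is that \rf{Rbound} grows exponentially when $p$ is much smaller than the external momenta. In that region we will reorder the auxiliary fields by means of \rf{CAR}.

\begin{prop}\label{column}
Let $\De>\frac12$, and let $\de$ be as in Lemma \ref{lemR}. Uniformly in $p_1$,
\begin{equation}\label{col}
\int d\mm(p_2)\;e^{-\pi\de(p_2-p_1)}\,\|\sg^\al_{p_2p_1}[n]\,\xi\|^2\lesssim\bra n\ket^N\|\SL_0^\ka\xi\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Taking adjoints shows that \rf{bil} also holds with the kernel $\overline{R^\al(p|p_1,p_2)}$. We use this version when $p_2>p_1$. The kernel then obeys \rf{Rbound} with $\max(p_1,p_2)$ in place of $p_1$. Let $\tilde R(p,p_2)$ be this kernel multiplied by $e^{-\pi\de(p_2-p_1)/2}$. Then
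\[
|\tilde R(p,p_2)|\lesssim e^{-\pi\de|p_2-p_1|/2}\,e^{-\pi Qp_2}\,e^{\pi(Q-\de)(p_2-p)_+}.
\]
For $p_2>p_1$ this is immediate. Otherwise it follows from $(p_1-p)_+\le p_1-p_2+(p_2-p)_+$. Consequently
\begin{equation}\label{wbound}
|\tilde R(p,p_2)|\lesssim W\big(\min(p,p_2)\big),\qquad W(p)\equiv e^{-\pi Qp-\pi\de|p-p_1|/2}.
\end{equation}
Since $\mm(p)\lesssim e^{2\pi Qp}$, we have $\int d\mm\,W^2\lesssim1$ uniformly in $p_1$.

Let $\xi$ be a unit vector of energy $E$, and set $2u=n$ and $\zeta_k=\SY_{k-u}\xi\in\CK$. Let $\eta\in\CK$ be a unit vector whose components have energies in $[E+n,E+n+1)$. By \rf{bil} and duality it suffices to show that $|J|\lesssim\bra n\ket^NE^\ka$, where
\[
J=\int d\mm(p_2)\int d\mm(p)\int d\nu_\De(k)\;\tilde R(p,p_2)\,\big\bra\eta(p_2),\,\sg^a_{p_2p}(e_{-k-u}\chi)\,\zeta_k(p)\big\ket .
\]
This integral converges absolutely, by Lemma \ref{lemY} and because $\eta$ has bounded support. We split it into the parts $J_>$ with $p\ge p_2$ and $J_<$ with $p<p_2$.

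For $J_>$ we integrate over $p$ first. By \rf{wbound} and Lemma \ref{lemY},
\[
|J_>|\lesssim\int d\mm(p_2)\,W(p_2)\int d\nu_\De(k)\,\|\SY_{k+u}\eta(p_2)\|\,\|\zeta_k\|\lesssim\bra n\ket^NE^\ka .
\]

For $J_<$ we integrate over $p$ last. Define
\[
Z(p)=\int d\nu_\De(k)\;\SY_{-k-u}\,\zeta_k(p)\;\in\CK .
\]
The integral converges in norm for almost all $p$, since the $\SY_l$ are uniformly bounded and $\|\zeta_k\|$ decays rapidly for $k\to\infty$. By \rf{wbound},
\[
|J_<|^2\lesssim\Big(\int d\mm(p)\,W(p)\,\|Z(p)\|\Big)^2\lesssim\int d\mm(p)\,\|Z(p)\|^2 .
\]
The anticommutation relation \rf{CAR} gives
\[
\|Z(p)\|^2=\int d\nu_\De(k)\,d\nu_\De(l)\,\Big(2\pi\widehat{\chi^2}(l-k)\,\bra\zeta_l(p),\zeta_k(p)\ket-\big\bra\SY_{k+u}\zeta_l(p),\SY_{l+u}\zeta_k(p)\big\ket\Big).
\]
We integrate this over $p$. Convolution with $|\widehat{\chi^2}|$ is bounded on $L^2(\BR)$, so the first term contributes at most a multiple of
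\[
\int_0^\infty dk\;k^{2\De-2}\|\zeta_k\|^2\lesssim\bra n\ket^NE^{e(2\De-2)}\lesssim\bra n\ket^NE^{2\ka}.
\]
For the second term we use the Cauchy--Schwarz inequality in $(k,l)$ and then Lemma \ref{lemY} twice:
\[
\int d\nu_\De(l)\int d\mm(p)\int d\nu_\De(k)\,\|\SY_{k+u}\zeta_l(p)\|^2
\lesssim\bra n\ket^N\!\int d\nu_\De(l)\,\|\SL_0^{\ka/2}\zeta_l\|^2\lesssim\bra n\ket^NE^{2\ka}.\qedhere
\]
\end{proof}

\section{The optimal order}\label{optimal}

To improve on $\ka$ for $\De<2$ we replace the vacuum channel by the channel $\al=b$, which has weight one. In Subsections \ref{pos}--\ref{unif} we assume $c>25$, so that $0<b<\frac Q2$. We fix the external momenta and choose a real $a$ with
\[
\tfrac b2<a<b .
\]
Then $\De_a<1$, and $\beta=\frac Q2-a$ lies between $0$ and $\frac1{2b}$.

\subsection{Positivity at weight one}\label{pos}

\begin{lem}\label{lempos}
The kernel $K^b(p|q,q)$ is positive, and $K^b(p|q,q)\gtrsim e^{-2\pi bp}K^0(p|q)$ for all $p>0$.
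\end{lem}

\begin{proof}
The functional equations \rf{Sfeq} give $S_b(s)^2S_b(b-s)S_b(b^{-1}-s)=-S_b(s)S_b(-s)$. For $\al=b$ and $p_1=p_2=q$ we therefore have $I=-\lim_{\ep\downarrow0}I_\ep$, where
\[
I_\ep=\int_{\frac b2+i\BR}\frac{ds}i\;S_b(s)\,S_b(s-2iq)\,S_b(s+Q-2a-\ep)\,S_b(\ep-s)\,S_b(a+iq\pm ip-s).
\]
Move the contour to $0<\Re s<\ep$, where \rf{Saal} applies. Taking account of the pole at $s=\ep$, we get
\[
I_\ep=S_b(\ep)S_b(\ep-2iq)S_b(Q-2a)\bigg(S_b(a+iq\pm ip)\frac{S_b(a-iq\pm ip)}{S_b(a+\ep-iq\pm ip)}-S_b(a-\ep+iq\pm ip)\bigg).
\]
Introduce the odd function $\Psi(y)=\Im\,(S_b'/S_b)(a+iy)$. Since $S_b(\ep)\sim(2\pi\ep)^{-1}$, the limit is
\[
I=-\frac i\pi\,S_b(-2iq)\,S_b(Q-2a)\,S_b(a+iq\pm ip)\,\big(\Psi(p+q)-\Psi(p-q)\big).
\]
Inserting this into \rf{K} gives
\begin{equation}\label{Kb}
K^b(p|q,q)=A'\,K^0(p|q)\int_{p-q}^{p+q}dy\;\Psi'(y),
\end{equation}
with $A'$ independent of $p$. By \rf{Sint},
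\[
\Psi'(y)=\frac14\int_\BR dt\;e^{iyt}\,\frac{t}{\sinh\frac{bt}2}\cdot\frac{\sinh\beta t}{\sinh\frac t{2b}} .
\]
The Fourier transforms of the two factors are positive multiples of
\[
\frac1{\cosh^2(\pi y/b)}\qquad\text{and}\qquad\frac{\sin2\pi b\beta}{\cosh2\pi by+\cos2\pi b\beta}.
\]
Both are positive, because $0<2\pi b\beta<\pi$. The second is $\gtrsim e^{-2\pi b|y|}$, and hence so is their convolution. Finally $A'>0$, since in \rf{fus} both $\CT_b$ and $\CS_p$ are positive for small $\tau>0$.
\end{proof}

\subsection{Decay of the fusion coefficients}

\begin{lem}\label{lemdec}
If $\De\ge1$, then $|R^\al(p|p_2,p_1)|\lesssim e^{-2\pi bp}$.
\end{lem}

\begin{proof}
By Lemma \ref{lemR} we need only consider large $p$. The assumption means that $\al=b$ or $\Re\al>b$. Choose $x_1$ with $b<x_1<\min(2b,\frac Q2)$, and with $x_1<\Re\al$ unless $\al=b$.

Write $s=x+iy$, start from the contour $x=\frac b2$, and push its part $|y|\le\frac p2$ to the right as far as $x=x_1$. The poles of $S_b(a+ip_2\pm ip-s)$ lie at $y=p_2\pm p$, far from the region that is swept out. If $\al=b$ we cross the simple pole at $s=b$, and by \rf{Sasym} it contributes $O(e^{-2\pi bp})$ to $R^\al$. No other pole is crossed.

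On the new contour, the integrand times the prefactor in \rf{Rabs} is
\[
\lesssim e^{-2\pi xp}\,e^{-\pi(Q+2a-2x)|y|}.
\]
The inner vertical piece thus contributes $O(e^{-2\pi x_1p})$. On the horizontal pieces the bound equals $e^{-\pi p(x+a+Q/2)}$, and $x+a+\frac Q2\ge2b$. On the outer vertical pieces it decreases exponentially from this value.
\end{proof}

\subsection{The uniform bound}\label{unif}

Lemmas \ref{lempos} and \ref{lemdec} combine to give the analogue of \rf{dom0},
\begin{equation}\label{dom1}
|K^\al(p|p_2,p_1)|\lesssim\big(K^b(p|p_2,p_2)\,K^b(p|p_1,p_1)\big)^{\frac12}.
\end{equation}
Define $\SY'$ in the same way as $\SY$, but with components $\sh^a_{pq}$ and measure $K^b(p|q,q)dp$. By \rf{cov}, the zero mode of $\sh^b_{qq}$ commutes with all $\SL_n$, so it is the identity. For a homogeneous unit vector $\xi$, equation \rf{sum1} with $\al=b$ and $f_1=f_2=e_u\chi$ therefore gives
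\begin{equation}\label{sumJ}
\int d\nu_{\la'}(k)\,\|\SY'_{k+u}\xi\|^2\le2\pi\|\chi\|^2,\qquad\la'=2-2\De_a>0,
\end{equation}
for every $u\in\BR$. As in Subsection \ref{vacuum} it follows that $\|\SY'[n]\xi\|\lesssim1$.

Let $\eta$ and $\xi$ be homogeneous unit vectors, $E=\max(E_1,E_2)$ and $2u=E_2-E_1$. Use \rf{sum1} with $f_2=e_u\chi$ and $f_1=e_{-u}\chi$. The parameter $\la$ now equals $\la'+\De-1$, so \rf{dom1} gives
\[
|\bra\eta,\sh^\al_{p_2p_1}\xi\ket|\lesssim\int d\nu_{\la'}(k)\;k^{\De-1}\,\|\SY'_{k+u}\eta\|\,\|\SY'_{k-u}\xi\| .
\]
The range $k\le3E$ contributes $O(E^{\De-1})$ by \rf{sumJ}. For $k>3E$, every mode that occurs has $\om_n\ge-E$, and hence $\om_n+k\pm u\ge\frac k2$. The two norms then decay faster than any power of $k$, and this range contributes $O(1)$. This proves part (ii) of Theorem \ref{thm1}.

\subsection{Coherent states}\label{coherent}

The lower bound is a standard $\mathfrak{sl}_2$ calculation, compare \cite{BDK,CTW}. It holds for all $c>1$. For $k\ge1$, the generators $\SL_{\pm k}/k$ and $\SL_0/k+c(k^2-1)/24k$ form an $\mathfrak{sl}_2$ subalgebra. Let $\xi_r(p)$ be the unit vector proportional to $e^{r\SL_{-k}/k}v_p$, where $0<r<1$, and let $d=(E_{p_2}-E_{p_1})/k$. The Ward identities of the subalgebra give
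\[
\bra\xi_r(p_2),\sh^\al_{p_2p_1}(i\si)\xi_r(p_1)\ket=\frac{e^{ikd\si}\,(1-r^2)^\De}{(1-re^{ik\si})^{\De+d}\,(1-re^{-ik\si})^{\De-d}} .
\]
The level preserving mode picks out the coefficient of $e^{ikd\si}$. For $\De>\frac12$ and $r\to1$ this is
\begin{equation}\label{coh}
(1-r^2)^\De\,{}_2F_1(\De+d,\De-d;1;r^2)\sim\frac{\Ga(2\De-1)}{\Ga(\De+d)\Ga(\De-d)}\,(1-r^2)^{1-\De}.
\end{equation}
The coefficient is positive if we choose $k$ so large that $|d|<\De$. In the state $\xi_r$, the level divided by $k$ has a negative binomial distribution with parameter $r^2$. Hence $\|\SL_0^t\xi_r\|\lesssim(1-r^2)^{-t}$ for $t\ge0$. Comparison with \rf{coh} proves part (iii) of Theorem \ref{thm1}.

\section{Exponential operators}

\subsection{Construction}

The Hilbert space of Liouville theory is $\CH=\int^\oplus_{\BR^+}d\mm(p)\,\CF_p\ot\CF_p$, and we set $\SH=\SL_0+\bar\SL_0$. Let $F$ be a test function of the two light-cone coordinates. On vectors of bounded energy we define the form
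\begin{equation}\label{Vdef}
\bra\Phi,\SV_\al(F)\Xi\ket=\int d\mm(p_2)\,d\mm(p_1)\sum_{n,\bar n}\hat F(\om_n,\om_{\bar n})\,\big\bra\Phi(p_2),\big(\sg^\al_{p_2p_1}[n]\ot\sg^\al_{p_2p_1}[\bar n]\big)\Xi(p_1)\big\ket .
\end{equation}

These are the exponential fields of \cite{T}, up to normalization. Indeed, let the cosmological constant be such that $M=(\pi\mu\ga(b^2)b^{2-2b^2})^{1/b}$ is positive, where $\ga(x)=\Ga(x)/\Ga(1-x)$. Comparing \rf{Cdef} with the three point function of \cite{DO,ZZ}, one finds, as in \cite{CMMT},
\begin{gather*}
C\big(\tfrac Q2-ip_2,\al,\tfrac Q2+ip_1\big)=2\pi\,U(\al)\,e^{i\vartheta(p_1)-i\vartheta(p_2)}\sqrt{\mm(p_2)\mm(p_1)}\;C_\al(p_2,p_1),\\
U(\al)=M^{-\al}\,\frac{\Ga_b(Q)\,\Ga_b(2Q-2\al)}{\Ga_b(2Q)\,\Ga_b(Q-2\al)} .
\end{gather*}
The real phase $\vartheta$ and the factors $2\pi$ and $\sqrt\mm$ are absorbed into the normalization of the states. The field $e^{2\al\phi}$ of \cite{T} is thus $U(\al)\SV_\al$.

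\subsection{Properties}

\begin{thm}\label{thm2}
Let $c>1$ and $\al\in\BA$.
\begin{itemize}
\item[(i)] {\sc Boundedness.} If $\De\le\frac12$, then $\SV_\al(F)$ is a bounded operator on $\CH$ for every test function $F$. It is self-adjoint if $F$ is real.
\item[(ii)] {\sc The norm at weight one half.} Let $\De=\frac12$, and let $f_1$ and $f_2$ be real test functions, each supported in an interval of length one. Then
\begin{equation}\label{norm}
\|\SV_\al(f_1\ot f_2)\|\le\pi\,\|f_1\|\,\|f_2\|,
\end{equation}
with equality if $f_2(\si)=f_1(-\si)$.
\item[(iii)] {\sc Energy bounds.} If $\De>\frac12$, then
\begin{equation}\label{Vbound}
\|\SV_\al(F)\,\Xi\|\le C_F\,\|(\SL_0\bar\SL_0)^\ka\,\Xi\|,
\end{equation}
where $\ka$ is given by \rf{kappa} and $C_F$ is a Schwartz seminorm of $F$. If $\De\le\frac32$, one may also take $\ka=\frac12$.
\item[(iv)] {\sc Optimality.} Let $\int F\ne0$ and $t\ge0$. If $\SV_\al(F)\SH^{-t}$ is bounded, then
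\[
t\ge\max\big(\De-\tfrac12,\,2\De-2\big).
\]
\end{itemize}
\end{thm}

The field $\SV_\al$ is therefore bounded if and only if $\De\le\frac12$. For $\De\ge2$ and for $\De=\frac32$, the exponent $\De-1$ in \rf{Vbound} cannot be lowered.

\subsection{Upper bounds}

In all cases covered by (i) and (iii) we have an estimate of the form
\begin{equation}\label{colgen}
\int d\mm(p_2)\;e^{2\theta(p_1-p_2)}\,\|\sg^\al_{p_2p_1}[n]\,\xi\|^2\lesssim\bra n\ket^N\|\SL_0^\ka\xi\|^2,
\end{equation}
uniformly in $p_1$. For $\De\le\frac12$ it is \rf{Y0} with $a=\al$, where $\theta=\ka=0$. For $\De\le\frac32$ it is \rf{Y1}, where $\theta=0$ and $\ka=\frac12$. In general it is Proposition \ref{column}.

Put $\mathsf A_n=\sg^\al_{p_2p_1}[n]\,\SL_0^{-\ka}$. For almost all momenta $\mathsf A_n^\dagger=\SL_0^{-\ka}\,\sg^\al_{p_1p_2}[-n-1]$. The energies on the two sides of a mode have a ratio $\lesssim\bra n\ket$. So \rf{colgen} gives both
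\[
\int d\mm(p_2)\,e^{2\theta(p_1-p_2)}\mathsf A_n^\dagger\mathsf A_n\lesssim\bra n\ket^N
\qquad\text{and}\qquad
\int d\mm(p_1)\,e^{2\theta(p_2-p_1)}\mathsf A_n\mathsf A_n^\dagger\lesssim\bra n\ket^N .
\]
We now apply Schur's test, using the first bound for the left-movers and the second for the right-movers:
\begin{equation}\label{schur}
\begin{aligned}
&\int d\mm(p_2)d\mm(p_1)\,\big|\bra\Phi(p_2),(\mathsf A_n\ot\mathsf A_{\bar n})\Xi(p_1)\ket\big|\\
&\quad\le\int d\mm(p_2)d\mm(p_1)\;e^{\theta(p_2-p_1)}\|(1\ot\mathsf A_{\bar n}^\dagger)\Phi(p_2)\|\cdot e^{\theta(p_1-p_2)}\|(\mathsf A_n\ot1)\Xi(p_1)\|\\
&\quad\lesssim\bra n\ket^N\bra\bar n\ket^N\,\|\Phi\|\,\|\Xi\| .
\end{aligned}
\end{equation}
The rapid decay of $\hat F$ allows us to sum over $n$ and $\bar n$. This proves (iii) and the boundedness in (i). Self-adjointness follows from $(\sg^\al_{p_2p_1})^\dagger=\sg^\al_{p_1p_2}$.

If $\De=\frac12$ and $f$ is real, \rf{CAR} reads $\SY(f)^\dagger\SY(f)=\pi\|f\|^2$. Repeating \rf{schur} with $\theta=0$, and with $\sg^\al(f_1)$ and $\sg^\al(f_2)$ in place of $\mathsf A_n$ and $\mathsf A_{\bar n}$, gives \rf{norm}.

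\subsection{Lower bounds}

\noindent{\sc Equality in \rf{norm}.} Let $f=f_1$ and $f_2(\si)=f(-\si)$, so that $\hat f_2$ is the complex conjugate of $\hat f$. Choose homogeneous orthonormal bases $\{\xi_i(p)\}$ of the $\CF_p$ that consist of real linear combinations of Virasoro monomials applied to $v_p$. The matrix elements of $\sg^\al$ in these bases are real. Define
\[
\Xi_E(p)=\sum_{i:\ \text{energy}\,\le E}\xi_i(p)\ot\xi_i(p).
\]
If $\Pi_E$ denotes the projection onto energies at most $E$, then
\[
\bra\Xi_{E+\Lambda},\SV_\al(f_1\ot f_2)\Xi_E\ket=\int d\mm(p)\sum_{i:\ \text{energy}\,\le E}\|\Pi_{E+\Lambda}\SY(f)\xi_i(p)\|^2\ge\big(\pi\|f\|^2-\ep_\Lambda\big)\|\Xi_E\|^2 .
\]
The error $\ep_\Lambda$ comes from the modes with $\om_n>\Lambda$. By \rf{Y0} it tends to zero for $\Lambda\to\infty$, uniformly in $E$.

The growth of $\mm$ and of the number of partitions gives $\|\Xi_E\|\le e^{O(\sqrt E)}$. This is slower than exponential, so $\limsup_{E\to\infty}\|\Xi_E\|/\|\Xi_{E+\Lambda}\|=1$ for every $\Lambda$. The norm is therefore at least $\pi\|f\|^2$, which completes the proof of (ii).

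\medskip\noindent{\sc Large momentum.} To prove (iv), normalize $F$ by $\hat F(0,0)=1$. Choose $\ep\in(0,\frac1{12})$ such that $\Re\hat F(\om,\om)\ge\frac12$ for $|\om|\le3\ep$. For $P\ge1$ let $\psi_P$ be the normalized indicator function of $[P,P+\ep/P]$ in $L^2(dp)$. Two momenta in this interval satisfy $|E_{p_2}-E_{p_1}|\le3\ep$. By \rf{Cdef} and \rf{Uasym}, they also satisfy
\[
\sqrt{\mm(p_2)\mm(p_1)}\,C_\al(p_2,p_1)=\mathrm{const}\cdot\frac{|\Upsilon_b(2ip_2)\Upsilon_b(2ip_1)|}{\Upsilon_b(\al\pm ip_2\pm ip_1)}\gtrsim P^{2\De}.
\]
The expectation value of $\SV_\al(F)$ in the unit vector $\Xi(p)=\mm(p)^{-1/2}\psi_P(p)\,v_p\ot v_p$ thus has real part $\gtrsim P^{2\De-1}$. On the other hand $\|\SH^t\Xi\|\lesssim P^{2t}$. Letting $P\to\infty$ gives $t\ge\De-\frac12$.

\medskip\noindent{\sc Large level.} It remains to show $t\ge2\De-2$, and we may assume $\De>1$. The left and right level operators commute with $\SH$. Averaging over the unitary groups that they generate shows that the part of $\SV_\al(F)$ which preserves both levels is bounded by a multiple of $\SH^t$ as well.

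We evaluate this part in the state $\mm(p)^{-1/2}\psi_1(p)\,\xi_r(p)\ot\xi_r(p)$, with $\xi_r$ as in Subsection \ref{coherent} and $k=1$. Here $|d|\le\frac14$, and \rf{coh} holds uniformly in $d$. Hence $(1-r^2)^{2-2\De}\lesssim(1-r^2)^{-t}$ for $r\to1$. This completes the proof of Theorem \ref{thm2}.

\subsection{Final remarks}

The term $(n,\bar n)$ of \rf{Vdef} changes $\SH$ by at most $|n|+|\bar n|+2$. By \rf{schur}, all $\SV_\al(F)$ therefore preserve the common domain of the powers of $\SH$, and may be multiplied freely. The locality relation of \cite{T}, read as a statement on matrix elements, becomes an identity of operators on this domain. For weights up to $\frac12$ it says that bounded self-adjoint operators commute on all of $\CH$. Liouville theory thus provides interacting examples of the bounded Bose fields studied in \cite{R}.

Inequality \rf{norm} has a classical counterpart. The classical field $e^{b\phi}$ is $(\pi\mu b^2)^{-1/2}\sqrt{A'B'}/(1+AB)$, with positive increasing functions $A$ and $B$ of the two light-cone coordinates. By Hilbert's inequality, the kernel $(1+AB)^{-1}$ has norm $\pi$ on $L^2(\BR^+)$. Quantization changes this bound only by replacing $(\pi\mu b^2)^{-1/2}$ with $|U(\al)|$, and $U(\al)$ is the one point function on the pseudosphere found in \cite{ZZ2}.

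Part (ii) of Theorem \ref{thm1} does not extend to $1<c<25$. For $\xi=v_{p_1}$ it would imply that the s-channel block of two fields of weight $\De$ is $O(\tau^{1-2\De})$. According to \cite[Section 2.3]{CGMP}, this block generically grows like $\tau^{(c-1)/24-2\De}$, up to logarithms.

Some ranges remain open. For the exponential fields with $\frac12<\De<2$, $\De\ne\frac32$, our upper and lower bounds do not agree. For the chiral vertex operators at fixed momenta we have not determined the exact order for $\De<1$ if $c>25$, nor for $\De<2$ if $c\le25$.

\appendix
\section{Special functions}

\subsection{The function $\Ga_b(x)$}

We use the double Gamma function \cite{Ba}, normalized by $\Ga_b(\frac Q2)=1$. It is meromorphic, has no zeros, and has its poles at $x=-mb-nb^{-1}$ with $m,n\in\BZ^{\ge0}$. For our values of $b$ it is positive on $\BR^+$ and satisfies $\overline{\Ga_b(x)}=\Ga_b(\bar x)$. Let $\Upsilon_b(x)^{-1}=\Ga_b(x)\Ga_b(Q-x)$. Barnes' asymptotic expansion gives
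\begin{equation}\label{Uasym}
\log\Upsilon_b\big(\tfrac Q2+iy\big)=-\Big(y^2+\frac{b^2+b^{-2}}{12}\Big)\log y+\frac32y^2+O(1)
\end{equation}
for $\Re y\to\infty$ with $\Im y$ bounded.

\subsection{The function $S_b(x)$}

The function $S_b(x)=\Ga_b(x)/\Ga_b(Q-x)$ is related to the one used in \cite{T} by $s_b(y)=S_b(\frac Q2+iy)$. The following properties can be found in \cite{PT2,E}.

\medskip\noindent(i) Functional equations and residue:
\begin{equation}\label{Sfeq}
S_b(x)S_b(Q-x)=1,\qquad S_b(x+b)=2\sin(\pi bx)S_b(x),\qquad \operatorname*{res}_{x=0}S_b(x)=\frac1{2\pi}.
\end{equation}
The second equation also holds with $b$ replaced by $b^{-1}$.

\medskip\noindent(ii) Asymptotics: for real $x$ and $y$,
\begin{equation}\label{Sasym}
|S_b(x+iy)|\asymp e^{-\pi|y|(Q/2-x)},
\end{equation}
where $\asymp$ means $\lesssim$ in both directions. This holds uniformly for $x$ in a bounded interval, as long as $x+iy$ keeps a fixed distance from the poles and zeros.

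\medskip\noindent(iii) Integral representation: for $0<\Re x<Q$,
\begin{equation}\label{Sint}
\log S_b(x)=\int_0^\infty\frac{dt}t\bigg(\frac{\sinh(\frac Q2-x)t}{2\sinh\frac{bt}2\sinh\frac t{2b}}-\frac{Q-2x}t\bigg).
\end{equation}

\medskip\noindent(iv) The hyperbolic Saalsch\"utz formula \cite{V,BRS}: if $\sum_{j=1}^3(u_j+v_j)=Q$, then
\begin{equation}\label{Saal}
\int\frac{ds}i\;\prod_{j=1}^3S_b(u_j+s)\,S_b(v_j-s)=\prod_{j,l=1}^3S_b(u_j+v_l).
\end{equation}
The contour runs upwards, with the poles of the $S_b(u_j+s)$ on its left and those of the $S_b(v_j-s)$ on its right.

\end{document}
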